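\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label=(\roman{*}), ref=\roman{*}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\iten}{\ensuremath{\widehat{\otimes}_\varepsilon}}
\newcommand{\pten}{\ensuremath{\widehat{\otimes}_\pi}}

\title[Octahedral norms in tensor products]{Elementary proofs on octahedral norms in tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give short proofs of the two main theorems of Langemets, Lima and
  Rueda Zoca on octahedral norms in tensor products. The first determines
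  when the injective tensor product of $\ell_1$ or $L_1$ with $\ell_p$ or
  $\ell_p^n$ is octahedral. We derive its counterexamples from one
  inequality between real numbers, in place of ultrapowers and Dor's
  non-embedding theorem. The second concerns projective tensor products of
  $L$-embedded spaces. We derive it from weak$^*$ compactness, in place of
  local reflexivity and almost isometric ideals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Banach space $X$ has an \emph{octahedral} norm (see \cite{god}) when each
finite-dimensional subspace $E\subseteq X$ and each $\varepsilon>0$ admit a
unit vector $y\in X$ with
\begin{equation*}
  \|x+\lambda y\|\ge(1-\varepsilon)(\|x\|+|\lambda|)
  \qquad (x\in E,\ \lambda\in\mathbb R).
\end{equation*}
The dual notion is the \emph{strong diameter two property} (SD2P), which
requires all convex combinations of slices of the unit ball to have
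diameter two: $X$ has the SD2P exactly when $X^*$ is octahedral
\cite[Corollary~2.2]{blr0}.

The SD2P passes from two factors to their projective tensor product
\cite{blr}, and octahedrality passes from two factors to their injective
tensor product \cite{llr0}. Langemets, Lima and Rueda Zoca \cite{llr}
showed that one factor is not enough in either statement. Their
Theorem~3.10 lists the exponents and dimensions for which $X\iten\ell_p$
and $X\iten\ell_p^n$ are octahedral when $X$ is $\ell_1$ or $L_1$. The
exceptions are $1<p<2$ in dimension at least three. Their Theorem~4.3 says
that $X\pten Y$ is octahedral if $X$ is non-reflexive and $L$-embedded and
$X^{**}$ or $Y$ has the metric approximation property. This note proves
both theorems in full, as Theorems~\ref{thm:summary} and~\ref{thm:proj},
and uses no result of \cite{llr}.

The counterexamples are the substantial part of the first theorem. In
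\cite{llr} they are reached in three steps. Octahedrality gives finite
representability in $L_1$, an ultrapower turns this into an isometric
embedding, and a theorem of Dor \cite{dor} excludes such an embedding of
$\ell_q^3$ for $q>2$. We replace the last two steps by an explicit
inequality between finitely many norms in $L_1$ (Lemma~\ref{lem:ineq}). It
is proved by rounding a number to the nearest integer, and it fails for
three multiples of coordinate vectors in $\ell_q^3$. Since it is finite, it
passes to limits, so no embedding has to be constructed.

The inequality has two antecedents. Witsenhausen \cite{wit} used finite
metric inequalities to exclude $\ell_q^3$ from $L_1$ when
$q>\log3/\log(3/2)$. The obstruction for all $q>2$, namely the flatness of
the norm across a coordinate plane, underlies Dor's theorem and its later
proofs by the second derivative test \cite{kol,kl}. Second differences are
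also the subject of a recent preprint of Lonke \cite{lon}, who shows that
for $1\le p<2$ no central section of the ball of $\ell_p^n$ of dimension at
least three is a zonoid. We have not compared our lemma with the full text
of that preprint, and we claim no priority for the principle.
Lemma~\ref{lem:ineq} is a discrete form of it that needs no representing
measure, derivatives or Fourier transform.

Section~\ref{sec:prelim} lists the standard facts we use.
Section~\ref{sec:inj} contains the classification, with all the positive
cases drawn from one lemma. In Section~\ref{sec:proj} we prove the
projective theorem by taking weak$^*$ limits in a finite representation of
a tensor. This replaces the almost isometric ideals, Hahn--Banach extension
operators and local reflexivity for operators used in \cite{llr}. Three
ideas are kept from that paper: the perturbation by disjointly supported
vectors, the rank-one test operators combined with uniform convexity, and
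the choice of an elementary tensor from the $L$-decomposition of the
bidual.

\section{Notation and preliminaries}\label{sec:prelim}

Banach spaces are real and non-zero. We write $B_X$ and $S_X$ for the unit
ball and sphere of $X$, $L(E,X)$ for the bounded operators from $E$ to $X$,
$L_1$ for $L_1[0,1]$, $p^*$ for the exponent conjugate to $p$, and $e_k$
for the coordinate vectors. A \emph{contraction} is an operator of norm at
most one.

For $y\in E^*$ and $x\in X$, the tensor $y\otimes x$ acts as the operator
$e\mapsto y(e)x$. In this way $X\iten Y$ is the closure of $Y\otimes X$ in
$L(Y^*,X)$. The dual of $X\pten Y$ is $L(Y,X^*)$, with
$\langle T,x\otimes y\rangle=(Ty)(x)$, and a contraction $R:Y\to F$ induces
a contraction $I\otimes R:X\pten Y\to X\pten F$; see \cite{rya}.

A space $X$ is \emph{$L$-embedded} if $X^{**}=X\oplus_1Z$ for some subspace
$Z$. It has the \emph{metric approximation property} (MAP) if its identity
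is the pointwise limit of a net of finite-rank contractions.

We work with the following form of octahedrality
\cite[Proposition~2.1]{hlp}: the norm of $X$ is octahedral if and only if,
given $x_1,\dots,x_n\in S_X$ and $\varepsilon>0$, some $y\in S_X$ satisfies
$\|x_i+y\|>2-\varepsilon$ for all $i$. We also need two textbook facts
about $\ell_q$, both of which are used in \cite{llr} as well.

\begin{enumerate}[label=(\Alph*), ref=\Alph*]
\item\label{fact:uc}
  For $1<q<\infty$, the space $E=\ell_q$ or $\ell_q^n$ is uniformly convex
  \cite{cla}. Hence, if $f,g_m\in S_E$ and $f^*\in S_{E^*}$ satisfy
  $f^*(f)=1$ and $f^*(g_m)\to1$, then $g_m\to f$.
\item\label{fact:stable}
  For $1<q\le2$, the space $\ell_q$ embeds linearly and isometrically in
  $L_1$ \cite[Section~6.4]{ak}. Indeed, let $\theta_k$ be independent
  random variables with L\'evy's characteristic function $e^{-|t|^q}$. They
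  are integrable, and $\sum a_k\theta_k$ has the distribution of
  $\|a\|_q\theta_1$.
\end{enumerate}

\section{Octahedrality in injective tensor products}\label{sec:inj}

We begin with the positive cases. The next lemma extracts the disjoint
support argument of \cite[Theorem~3.2]{llr}.

\begin{lemma}\label{lem:suff}
  Let $X$ be $\ell_1$ or $L_1$, let $E$ be a Banach space, and let $Y$ be a
  subspace of $E^*$. Let $A\subseteq S_E$ have closed convex hull $B_E$.
  Suppose that for each non-empty finite $F\subseteq A$ there are
  $y_1,\dots,y_m\in Y$ with
  \begin{equation}\label{eq:suff}
    \sum_{k=1}^m|y_k(e)|\le\|e\|\quad(e\in E),
    \qquad\text{with equality for }e\in F.
  \end{equation}
  Then every closed subspace $H$ of $L(E,X)$ containing $Y\otimes X$ is
  octahedral.
\end{lemma}

\begin{proof}
  Given $T_1,\dots,T_n\in S_H$ and $\varepsilon>0$, choose $f_i\in A$ with
  $\|T_if_i\|>1-\varepsilon$, and take $y_1,\dots,y_m$ for
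  $F=\{f_1,\dots,f_n\}$. Let $D$ be a tail of $\mathbb N$, or a short
  subinterval of $[0,1]$, such that $\|\chi_DT_if_i\|<\varepsilon$ for all
  $i$. Choose $u_1,\dots,u_m\in S_X$ with disjoint supports in $D$, and put
  $S=\sum_ky_k\otimes u_k\in H$. Then $\|Se\|=\sum_k|y_k(e)|$, so
  $\|S\|=\|Sf_i\|=1$. Computing the norm off $D$ and on $D$, we get
  \begin{equation*}
    \|T_i+S\|\ge\|T_if_i+Sf_i\|>(1-2\varepsilon)+(1-\varepsilon).
    \qedhere
  \end{equation*}
\end{proof}

\begin{proposition}\label{prop:pos}
  The hypothesis of Lemma~\ref{lem:suff} holds, for a suitable $A$, in each
  of the following cases:
  \begin{enumerate}
  \item\label{pos1} $(E,Y)=(\ell_\infty,\ell_1)$ or $(\ell_\infty^n,\ell_1^n)$;
  \item\label{pos2} $(E,Y)=(\ell_1,c_0)$ or $(\ell_1^n,\ell_\infty^n)$;
  \item\label{pos3} $E=\ell_q$ or $\ell_q^n$ with $1<q\le2$, and $Y=E^*$;
  \item\label{pos4} $\dim E\le2$ and $Y=E^*$.
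  \end{enumerate}
\end{proposition}

\begin{proof}
  (\ref{pos1}). Let $A$ consist of the vectors with all coordinates $\pm1$.
  Its convex hull contains every element of $B_E$ taking finitely many
  values, so it is dense in $B_E$. The single functional $y_1=e_1$
  satisfies \eqref{eq:suff}.

  (\ref{pos2}). Take $A=\{\pm e_k\}$ and $y_k=e_k$ for $k\le m$, with $m$
  large enough.

  (\ref{pos3}). Take $A=S_E$ and, by (\ref{fact:stable}), an isometry
  $J:E\to L_1$. Partition $[0,1]$ into measurable sets $D_1,\dots,D_m$ on
  each of which every $Jf$, $f\in F$, has constant sign. Put
  $y_k(e)=\int_{D_k}Je$.

  (\ref{pos4}). Take $A=S_E$. Choose a norming functional $f^*\in S_{E^*}$
  for each $f\in F$, and let $K$ be the convex hull of the $\pm f^*$. Then
  $h(e):=\max_{w\in K}w(e)\le\|e\|$, with equality on $F$. If $K$ is a
  segment $[-w,w]$, take $y_1=w$. Otherwise $K$ is a centrally symmetric
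  polygon, with edge vectors $\pm2y_1,\dots,\pm2y_m$. As $w$ goes once
  round its boundary, $w(e)$ rises from $-h(e)$ to $h(e)$ and falls back.
  Its total variation is therefore $4\sum_k|y_k(e)|=4h(e)$. (This is the
  classical decomposition of a symmetric polygon into segments; see
  \cite{bol}.)
\end{proof}

We turn to the negative cases. For vectors $v,a$ in a normed space, put
\begin{equation*}
  \Delta(v,a)=\|v+a\|+\|v-a\|-2\|v\|\ge0.
\end{equation*}
For $N\ge1$, let $Q_N$ be the set of the $8N$ pairs of integers $(j,k)$
with $\max\{|j|,|k|\}=N$.

\begin{lemma}\label{lem:ineq}
  For every measure $\mu$, all $a,b,c\in L_1(\mu)$ and every integer
  $N\ge1$,
  \begin{equation}\label{eq:ineq}
    2\|a\|\le\|b\|+\|c\|+\sum_{(j,k)\in Q_N}\Delta(jb+kc,a).
  \end{equation}
\end{lemma}

\begin{proof}
  It suffices to prove this for real numbers and then integrate. By
  symmetry, assume $|c|\le|b|$. Let $j$ be an integer nearest to $-Nc/b$,
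  or $j=0$ if $b=0$. Then $(j,N)\in Q_N$, and $v=jb+Nc$ satisfies
  $2|v|\le|b|$. Hence
  \begin{equation*}
    2|a|\le|v+a|+|v-a|=2|v|+\Delta(v,a)\le|b|+\Delta(v,a).
  \end{equation*}
  The other terms on the right of \eqref{eq:ineq} are non-negative.
\end{proof}

\begin{theorem}\label{thm:neg}
  Let $2<q<\infty$, let $E$ be $\ell_q$ or $\ell_q^n$ with $n\ge3$, and let
  $X=L_1(\mu)$. No closed subspace $H$ of $L(E,X)$ containing
  $E^*\otimes X$ is octahedral.
\end{theorem}

\begin{proof}
  In $E$, take $a=2e_1$, $b=e_2$ and $c=e_3$. For $(j,k)\in Q_N$ we have
  $r:=\|jb+kc\|\ge N$. Since $(1+t)^{1/q}\le1+t$ for $t\ge0$,
  \begin{equation*}
    \Delta(jb+kc,a)=2\bigl((r^q+2^q)^{1/q}-r\bigr)
    \le2^{q+1}r^{1-q}\le2^{q+1}N^{1-q}.
  \end{equation*}
  So the right side of \eqref{eq:ineq} is at most $2+2^{q+4}N^{2-q}$, while
  the left side is $4$. Fix $N$ so large that \eqref{eq:ineq} fails for
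  these vectors. Let $F\subseteq S_E$ be the finite set obtained by
  normalising $a$, $b$, $c$ and the vectors $jb+kc$ and $jb+kc\pm a$ with
  $(j,k)\in Q_N$.

  Suppose that $H$ is octahedral. We test it as in \cite[Lemma~3.7]{llr}.
  Fix $x\in S_X$ and a norming functional $f^*\in S_{E^*}$ for each
  $f\in F$. There are $T_m\in S_H$ with $\|f^*\otimes x+T_m\|\to2$ for all
  $f\in F$. For a fixed $f$, choose $g_m\in S_E$ with $f^*(g_m)\ge0$ and
  \begin{equation*}
    \|f^*(g_m)x+T_mg_m\|\to2.
  \end{equation*}
  Then $f^*(g_m)\to1$ and $\|T_mg_m\|\to1$. By (\ref{fact:uc}), $g_m\to f$,
  and so $\|T_mf\|\to1$.

  Thus $\|T_mv\|\to\|v\|$ for every vector $v$ whose norm occurs in
  \eqref{eq:ineq}. Apply Lemma~\ref{lem:ineq} to $T_ma$, $T_mb$, $T_mc$ and
  let $m\to\infty$. This gives \eqref{eq:ineq} for $a,b,c$, a
  contradiction.
\end{proof}

As $\mu$ is arbitrary, the dual statement \cite[Corollary~3.9]{llr} follows
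at once.

\begin{corollary}
  Let $E$ be as in Theorem~\ref{thm:neg}. If $W^*$ is isometric to some
  $L_1(\mu)$, for instance if $W=\ell_\infty$ or $L_\infty$, then
  $W\pten E$ fails the SD2P.
\end{corollary}

\begin{proof}
  Its dual $L(E,W^*)$ is not octahedral.
\end{proof}

We can now assemble the classification \cite[Theorem~3.10]{llr}.

\begin{theorem}\label{thm:summary}
  Let $X$ be $\ell_1$ or $L_1$, let $1\le p\le\infty$ and $n\in\mathbb N$,
  and let $H$ denote a closed subspace of the indicated space of operators.
  \begin{enumerate}
  \item When $\ell_p\otimes X\subseteq H\subseteq L(\ell_{p^*},X)$, the
    space $H$ is octahedral exactly if $p=1$ or $p\ge2$.
  \item When $c_0\otimes X\subseteq H\subseteq L(\ell_1,X)$, the space $H$
    is octahedral.
  \item When $\ell_p^n\otimes X\subseteq H\subseteq L(\ell_{p^*}^n,X)$, the
    space $H$ is octahedral exactly if $n\le2$, $p=1$ or $p\ge2$.
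  \end{enumerate}
  In particular, neither $\ell_1\iten\ell_p^n$ nor $L_1\iten\ell_p^n$ is
  octahedral for $1<p<2$ and $n\ge3$.
\end{theorem}

\begin{proof}
  Apply Lemma~\ref{lem:suff} and Proposition~\ref{prop:pos}. Case
  (\ref{pos1}) of the proposition covers $p=1$, case (\ref{pos2}) covers
  $p=\infty$ and $c_0$, case (\ref{pos3}) covers $2\le p<\infty$, and case
  (\ref{pos4}) covers $n\le2$. What remains is $1<p<2$ in dimension at
  least three, which is Theorem~\ref{thm:neg} with $q=p^*$.
\end{proof}

\begin{rem}
  Dor's result on $\ell_q^3$ is a by-product of the argument.
  Lemma~\ref{lem:ineq} and the first paragraph of the proof of
  Theorem~\ref{thm:neg} show that, for $2<q<\infty$, this space is not
  isometric to a subspace of $L_1$.
\end{rem}

\section{Octahedrality in projective tensor products}\label{sec:proj}

Throughout this section $X$ is non-reflexive and $L$-embedded, so that
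$X^{**}=X\oplus_1Z$ with $Z\ne\{0\}$. Fix $u\in S_Z$. Goldstine's theorem
gives a net $(x_\alpha)$ in $B_X$ converging weak$^*$ to $u$. By weak$^*$
lower semicontinuity $\|x_\alpha\|\to1$, so we may take $x_\alpha\in S_X$.

We first treat a finite-dimensional second factor. The argument is a direct
substitute for the identity $(X\pten F)^{**}=X^{**}\pten F$, which goes back
to Dean's approach to local reflexivity \cite{dean}.

\begin{lemma}\label{lem:fd}
  If $F$ is finite-dimensional, $y\in S_F$ and $z\in X\pten F$, then
  $\|z+x_\alpha\otimes y\|\to\|z\|+1$.
\end{lemma}

\begin{proof}
  Put $\lambda=\liminf_\alpha\|z+x_\alpha\otimes y\|$. By the triangle
  inequality it is enough to show $\lambda\ge\|z\|+1$. Passing to a subnet,
  we may assume that $\lambda$ is a limit.

  Fix $\varepsilon>0$ and choose $b_1,\dots,b_m\in(1+\varepsilon)B_F$ whose
  convex hull contains $B_F$. Take an almost optimal representation of
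  $z+x_\alpha\otimes y$ with second factors in $S_F$, write these as convex
  combinations of the $b_k$, and collect terms. This gives
  $a_{k,\alpha}\in X$ with
  \begin{equation}\label{eq:rep}
    z+x_\alpha\otimes y=\sum_{k=1}^m a_{k,\alpha}\otimes b_k,
    \qquad
    \sum_{k=1}^m\|a_{k,\alpha}\|\le\|z+x_\alpha\otimes y\|+\varepsilon.
  \end{equation}
  Along a further subnet, each bounded net $(a_{k,\alpha})_\alpha$
  converges weak$^*$ to some $a_k+u_k$, with $a_k\in X$ and $u_k\in Z$. By
  lower semicontinuity,
  \begin{equation*}
    \sum_k\|a_k\|+\sum_k\|u_k\|=\sum_k\|a_k+u_k\|\le\lambda+\varepsilon.
  \end{equation*}
  In a basis of $F$, the identity in \eqref{eq:rep} is a finite system of
  linear relations in $X$, so it passes to the weak$^*$ limit. Separating
  the components in $X$ and $Z$, we obtain
  \begin{equation*}
    z=\sum_ka_k\otimes b_k,\qquad u\otimes y=\sum_ku_k\otimes b_k.
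  \end{equation*}
  Take projective norms in $X\otimes F$ and $Z\otimes F$ respectively, and
  add. This yields $\|z\|+1\le(1+\varepsilon)(\lambda+\varepsilon)$, and
  $\varepsilon$ was arbitrary.
\end{proof}

The following theorem contains \cite[Theorem~4.3]{llr}.

\begin{theorem}\label{thm:proj}
  Let $X$ be a non-reflexive $L$-embedded space and $Y$ a Banach space. If
  one of $X$, $X^{**}$ and $Y$ has the MAP, then $X\pten Y$ is octahedral.
\end{theorem}

\begin{proof}
  The MAP passes from $X^{**}$ to $X$: restrict the approximating operators
  to $X$ and compose with the norm-one projection onto $X$. So let
  $(S_\beta)$ be a net of finite-rank contractions tending pointwise to the
  identity of $X$ or of $Y$. Fix $y\in S_Y$ and $y^*\in S_{Y^*}$ with
  $y^*(y)=1$. We show that
  \begin{equation}\label{eq:lim}
    \|z+x_\alpha\otimes y\|\to\|z\|+1\qquad(z\in X\pten Y).
  \end{equation}
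  Applied to finitely many unit vectors $z$, this gives octahedrality.

  Fix $z$ and $\varepsilon>0$, and choose a contraction $T_0:Y\to X^*$ with
  $\langle T_0,z\rangle=\|z\|$. The finite-rank contractions
  $S_\beta^*T_0$, respectively $T_0S_\beta$, converge to $T_0$ on
  elementary tensors, and hence on $X\pten Y$. So one of them, say $T$,
  satisfies $\langle T,z\rangle>\|z\|-\varepsilon$. Define
  \begin{equation*}
    F=T(Y)\oplus_\infty\mathbb R,\qquad
    R:Y\to F,\quad Rv=(Tv,y^*(v)),
  \end{equation*}
  and put $z'=(I\otimes R)z$. Then $F$ is finite-dimensional and
  $\|R\|=\|Ry\|=1$. The first coordinate map $F\to X^*$ is a contraction
  whose pairing with $z'$ is $\langle T,z\rangle$, so
  $\|z'\|>\|z\|-\varepsilon$. By Lemma~\ref{lem:fd},
  \begin{equation*}
    \|z+x_\alpha\otimes y\|\ge\|z'+x_\alpha\otimes Ry\|
    \to\|z'\|+1>\|z\|+1-\varepsilon.
  \end{equation*}
  Together with the triangle inequality, this proves \eqref{eq:lim}.
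\end{proof}

\begin{rem}
  The case in which only $X$ has the MAP is not stated in
  \cite[Theorem~4.3]{llr}. That hypothesis on an $L$-embedded space appears
  in related results of Rao \cite[Corollary~25]{rao} and of Dantas, Jung
  and Rueda Zoca \cite[Theorem~3.1]{djr}.
\end{rem}

\end{document}
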